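\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\oO}{\overline{\Omega}}

\title{Inverse hyperbolic problems with touching sources and receivers, and the echo time.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the wave equation of a Lorentzian metric independent of time, with sources on a part $\Gamma_1$ of the boundary and receivers on a part $\Gamma_2$. We prove that the measurements determine the metric, up to the natural gauge, as soon as they last longer than a geometric time $T_*$, the longest wait for the first echo from an obstacle. In three or more space dimensions $\Gamma_1$ and $\Gamma_2$ may be disjoint, with a single common point of their closures. No controllability is assumed. The bound $T_*$ is sharp. The time $T_++T_-$ stated by Eskin for $\Gamma_1=\Gamma_2$ turns out to be insufficient, even for data on the whole boundary and an arbitrarily slow medium.
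\end{abstract}

\section{The formulation of the main theorem.}

We work in $\R\times\Omega$, where $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain and $t=x_0$ is the time. Let $g$ be a metric of signature $(+,-,\dots,-)$, smooth up to the boundary and independent of $t$. Its wave equation is
\begin{equation}\label{eq}
\sum_{j,k=0}^n\partial_j\big(\sqrt{|g|}\,g^{jk}(x)\,\partial_ku\big)=0 .
\end{equation}
As in [E] we assume that
\begin{equation}\label{cond}
g^{00}>0,\qquad g_{00}>0\qquad\mbox{in }\oO .
\end{equation}
For $f\in C_0^\infty(\R\times\partial\Omega)$ let $u^f$ be the solution with boundary value $f$ that vanishes for $t\ll0$. The Dirichlet-to-Neumann (DN) operator gives its flux,
\begin{equation}\label{flux}
\Lambda f=\sum_{j,k}\sqrt{|g|}\,g^{jk}\nu_k\,\partial_ju^f\Big|_{\R\times\partial\Omega},
\end{equation}
where $\nu$ is the outward Euclidean normal. Condition (\ref{cond}) means that
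$$
g=m^{\frac4{n-1}}\big((dt-\theta)^2-h\big),
$$
where $m(x)>0$, $h$ is a Riemannian metric on $\oO$ (the optical metric) and $\theta$ is a one-form with $|\theta|_h<1$. The travel time along a path $\gamma$ in $\oO$ is
$$
\ell(\gamma)=\int\big(|\dot\gamma|_h+\theta(\dot\gamma)\big)\,ds .
$$
Denote by $d(x,y)$ the least travel time from $x$ to $y$, and by $d_h$ the distance of $h$. The function $d$ is not symmetric, but $\ell(\gamma)+\ell(\gamma^{-1})$ is twice the $h$-length of $\gamma$. The natural changes of variables are
\begin{equation}\label{gauge}
\Phi(t,x)=(t+a(x),\varphi(x)).
\end{equation}

Theorem 1.1 of [E] states that the DN operator on $(0,T_0)\times\Gamma_0$, with $\Gamma_0\subset\partial\Omega$ open, determines $g$ up to (\ref{gauge}) if
\begin{equation}\label{eskin}
T_0>T_++T_-,\qquad T_+=\max_xd(\Gamma_0,x),\quad T_-=\max_xd(x,\Gamma_0).
\end{equation}
We shall separate the sources from the receivers, and we shall replace (\ref{eskin}), which is not sufficient, by a sharp condition.

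Let $\tilde g$ be a second metric, in a domain $\tilde\Omega$. Let $\Sigma$ be a common open piece of $\partial\Omega$ and $\partial\tilde\Omega$, and let $\Gamma_1,\Gamma_2\subset\Sigma$ be open. Put
$$
K=\overline\Gamma_1\cap\overline\Gamma_2\cap\Sigma\ \ \mbox{ if }n\ge3,\qquad K=\Gamma_1\cap\Gamma_2\ \ \mbox{ if }n=2,
$$
and assume that $K\ne\emptyset$. For a nonempty closed set $Z\subset\oO$ define the time of the first echo from $Z$ by
$$
e(Z)=\lim_{\delta\to0}\ \inf\{\ell(\gamma):\ \gamma\mbox{ goes from $\Gamma_1$ to $\Gamma_2$ in }\oO\setminus Z,\ \ d_h(\gamma,Z)<\delta\}.
$$
The {\it echo time} of $g$ is
\begin{equation}\label{echo}
T_*=\sup\{e(Z):\ Z\ne\emptyset\mbox{ is closed},\ Z\cap K=\emptyset\}.
\end{equation}

\begin{theorem}\label{main}
Let $g$ and $\tilde g$ satisfy (\ref{cond}). Suppose that
\begin{equation}\label{data}
\Lambda f=\tilde\Lambda f\ \mbox{ on }(0,T_0)\times\Gamma_2\quad\mbox{for all }f\in C_0^\infty((0,T_0)\times\Gamma_1),
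\end{equation}
and that $T_0>T_*$. Then there is a map (\ref{gauge}), where $\varphi$ is a diffeomorphism of $\oO$ onto $\overline{\tilde\Omega}$, $a\in C^\infty(\oO)$, and $\varphi(x)=x$, $a(x)=0$ on $\Gamma_1\cup\Gamma_2$, such that
$$
\Phi^*\tilde g=c^{\frac4{n-1}}g .
$$
Here $c(x)$ is a positive solution of (\ref{eq}) equal to $1$ on $\Gamma_1\cup\Gamma_2$. We have $c\equiv1$ if $\Gamma_1\cap\Gamma_2\neq\emptyset$, or if $\Gamma_1\cup\Gamma_2$ is dense in $\partial\Omega$, or if $g_{00}=\tilde g_{00}=1$.
\end{theorem}

The condition on $T_0$ involves only $g$. The factor $c$ cannot be removed: the substitution $\tilde u=u/c$ shows that every such $c$ preserves the data when $\Gamma_1\cap\Gamma_2=\emptyset$. This gauge was found for elliptic equations in [DKN]. The DN operator of [E] is (\ref{flux}) divided by the volume density of the boundary metric, and that metric is read off from its principal symbol (cf. [E1], Remark 2.2). Hence for $\Gamma_1=\Gamma_2=\Gamma_0$ the theorem applies to the data of [E] and gives the conclusion stated there.

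\begin{pro}\label{bounds}
Let $T_c=\max_x\,(d(\Gamma_1,x)+d(x,\Gamma_2))$. Then
$$
T_c\le T_*\le2\max_xd_h(K,x).
$$
We have $T_*=T_c$ if $\Gamma_1=\Gamma_2$ and $\theta$ is the differential of a function vanishing on $\Gamma_1$. The same holds if $\Omega$ is a disc, $\Gamma_1=\Gamma_2=\partial\Omega$ and $g$ is invariant under rotations.
\end{pro}

{\bf Proof:} For the lower bound take $Z=\{x\}$. For the upper bound go from $K$ towards $Z$ along an almost shortest path of $h$, stop just before $Z$, and return along the same path. In the first special case the two bounds coincide. In the second let $x\in Z$ have the largest $|x|$. Stop a fastest path from $\partial\Omega$ to $x$ when it first meets the circle of radius $|x|$, and rotate it so that it ends at $x$. Doing the same for the way back we get $e(Z)\le d(\Gamma_1,x)+d(x,\Gamma_2)$. \qed

If $T_0<T_c$, a change of $g$ near a suitable point does not affect the data, by the finite speed of propagation. So $T_*$ is the exact threshold whenever $T_*=T_c$, and then, for $\Gamma_1=\Gamma_2$, it is at most $T_++T_-$. The next theorem shows that $T_*$ cannot be lowered by any fixed factor even among metrics for which $T_c$ is much smaller.

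\begin{theorem}\label{counter}
Let $n\ge2$, $0<\kappa<1$ and $0<\delta<1$. There are $\Omega$, $\Gamma_0=\Gamma_1=\Gamma_2$ and two metrics in $\Omega$ with $g_{00}=1$, $|\theta|_h=\kappa$ and
$$
T_++T_-\le1-\kappa^2+\delta,\qquad T_*\le1+\delta,
$$
whose DN operators are equal on $(0,1-\delta)\times\Gamma_0$ and whose optical metrics are not isometric. One can take a spherical shell with $\Gamma_0=\partial\Omega$, or a solid torus (an annulus if $n=2$) with $\Gamma_0$ connected.
\end{theorem}

The maps (\ref{gauge}) preserve $h$. Thus Theorem 1.1 of [E] is false under the condition (\ref{eskin}). Its version with infinite time ([E1], Theorem 2.3) is not affected.

For $g=dt^2-h$ and $\Gamma_1=\Gamma_2$, uniqueness in the optimal time comes from the boundary control method of Belishev and Kurylev and from Tataru's theorem (see [BK], [T], [KKL]). Eskin adapted the method to $\theta\ne0$ in [E1], and to coefficients analytic in $t$ in [E2]. For $g=dt^2-h$, Lassas and Oksanen [LO1] treated touching sets with $T_0=\infty$. The results of [LO1], [LO2] for disjoint sets in finite time assume exact controllability. Yi and Zhang [YZ] recover boundary information on Lorentzian metrics from disjoint data. For separated sets on closed manifolds uniqueness can fail, as Ylinen [Y] has recently shown. We take from [LO1] the idea of using Taylor series at the common point, and from [E1] the idea of restricting solutions to characteristic surfaces.

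{\bf Remark 1.1} The time $T_*$ can be shorter than the time needed for the double cones over $(0,T_0)\times\Gamma_0$ to reach every point. Let $\Omega$ be a thin Euclidean tripod with legs of lengths $1,1,\kappa$, and let $\Gamma_0$ consist of the ends of the long legs. Let $\theta$ be the differential of a function that decreases with slope $\kappa$ from one end to the other and is constant on the short leg. In the limit of zero width $T_*=2$, since an echo from the short leg can enter by one long leg and leave by the other. The two double cones are disjoint and miss the tip of the short leg until $T_0=2+2\kappa$.

{\bf Remark 1.2} For $n=2$ one may also take $K=\overline\Gamma_1\cap\overline\Gamma_2\cap\Sigma$, provided that $T_0=\infty$ or $\theta=\tilde\theta=0$ (see Remark 3.1). We do not settle the remaining case of adjacent arcs in the plane. Nor do we find the least sufficient time for each individual metric with $T_c<T_*$.

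\section{Unique continuation.}

The substitution $v=mu$ turns (\ref{eq}) into
$$
Pv=\partial_t^2v+(d_x+\theta\partial_t)^*(d_x+\theta\partial_t)v+qv=0,\qquad q=\Delta_hm/m,
$$
where adjoints refer to $dt\,dV_h$. We put $v^f=mu^f$, and denote by $w^f$ the analogous advanced solution, vanishing for $t\gg0$. The flux of $v$ means the flux of $v/m$. The spatial part of $P$ is elliptic. Hence convolution in $t$ with a test function makes a distribution solution smooth, up to any part of the boundary where it vanishes.

Let $w$ be the advanced solution of $Pw=F$ with zero boundary values. Green's formula gives, with a universal sign,
\begin{equation}\label{green}
\int F\,v^f\,dt\,dV_h=\pm\int_{\R\times\partial\Omega}f\cdot(\mbox{flux of }w).
\end{equation}
This flux is smooth if $F\in C_0^\infty(\R\times\Omega)$. Therefore, to prove an identity $v^f=\tilde v^f\circ\Phi$ on a fixed open set, it is enough to consider $f$ vanishing near a given line $\R\times\{z\}$.

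We use Tataru's theorem ([T], see also [RZ]) in the following form: {\it if $Pw=0$ near a point $X$ and $w$ vanishes on one side of a smooth timelike hypersurface through $X$, then $w=0$ near $X$.} In particular, extending by zero, we see that a solution vanishes near any open part of $\R\times\partial\Omega$ on which its Cauchy data vanish. The global form is the classical deformation argument of Holmgren and John.

\begin{pro}\label{env}
Let $Pw=0$ in an open subset of $\R\times\Omega$, and let $\gamma_s$, $0\le s\le1$, be a family of timelike curves in this set, continuous in $C^1$. If $\gamma_0$ and the endpoints of all $\gamma_s$ lie outside ${\rm supp}\,w$, then so does $\gamma_1$.
\end{pro}

{\bf Proof:} Suppose that the Euclidean distance from some $\gamma_s$ to ${\rm supp}\,w$ is positive and very small. It is attained at an inner point $Y$ of $\gamma_s$ and a point $X\in{\rm supp}\,w$. The sphere through $X$ with centre $Y$ is tangent at $X$ to the velocity of $\gamma_s$ at $Y$, so it is timelike at $X$. As $w=0$ inside it, this contradicts Tataru's theorem. The distance is continuous in $s$ and omits small positive values, so it stays positive. \qed

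Let $\gamma$ be a path from $y$ to $x$ and let $Pw=0$ near $\R\times\gamma$. Using curves that run along an initial part of $\gamma$ and back, we get for $-\infty\le\alpha<\beta\le\infty$:
\begin{equation}\label{uc}
w=0\mbox{ near }(\alpha,\beta)\times\{y\}\ \Longrightarrow\ w=0\mbox{ near }(\alpha+\ell(\gamma),\beta-\ell(\gamma^{-1}))\times\{x\}.
\end{equation}
Here and below, paths that meet $\partial\Omega$ are first pushed slightly inside.

\begin{pro}\label{sep}
Let $\Gamma\subset\partial\Omega$ be open, and let $X=(t,x)\in\R\times\Omega$, $t>d(\Gamma,x)$. For any other point $X'\in\R\times\Omega$ there is $f\in C_0^\infty((0,\infty)\times\Gamma)$ with $v^f(X)\ne v^f(X')$. In particular $v^f(X)\neq0$ for some such $f$.
\end{pro}

{\bf Proof:} Otherwise, by (\ref{green}), the advanced solution of $Pw=\delta_X-\delta_{X'}$ has zero Cauchy data on $(0,\infty)\times\Gamma$. Since $n\ge2$, removing two points from $\Omega$ does not change $d$. By (\ref{uc}), $w$ is supported near $X$ on the line $\R\times\{x\}$. But $P$ raises the transversal order of such a distribution by exactly two, so $Pw\neq\delta_X$ near $X$. For the last statement take $X'$ in the far past. \qed

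Fix now $p\in\oO$, and for an interval $I=(\alpha,\beta)$ put
$$
r(x)=d(p,x)+d(x,p),\qquad D(I)=\{(t,x):\ \alpha+d(p,x)<t<\beta-d(x,p)\}.
$$
Use coordinates centred at $p$, in which $\Omega$ is a half-space if $p\in\partial\Omega$. The dilation by $1-\e$ multiplies the travel time of a path in $\{|x|\le\delta\}$ by at most $(1-\e)(1+C\delta\e)$. Hence there is $\rho_0>0$ such that dilations shrink the loops at $p$ with $\ell\le\rho_0$ to a point without increasing $\ell$, and
\begin{equation}\label{dil}
r((1-\e)x)\le(1-\e/2)\,r(x)\qquad\mbox{if }r(x)\le\rho_0 .
\end{equation}
In particular the sets $\{r=s\}$, $s\le\rho_0$, have measure zero.

For $\theta=0$ results like the next one are due to Lebeau [L] and Vessella [V]. As they do, we pass to an elliptic equation. Its coefficients are complex in our case, and we use a Carleman estimate of H\"ormander's type [H1].

\begin{pro}\label{strong}
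Let $v$ be a smooth solution of $Pv=0$ in $\R\times\oO$, zero on the boundary. If $v$ vanishes to infinite order on $I\times\{p\}$, then $v=0$ in $D(I)\cap\{r<\rho_0\}$.
\end{pro}

{\bf Proof:} By Proposition \ref{env}, applied to curves over the shrinking loops, it is enough to show that $v=0$ near $I\times\{p\}$. If $p\in\partial\Omega$, take boundary normal coordinates for $h$, remove $\theta_n$ by a change $t\mapsto t+a(x)$, and extend $v$ as an odd function of $x_n$. In both cases $v$ is then a $C^{1,1}$ solution, near $x=0$, of an equation with Lipschitz leading coefficients and bounded lower order coefficients. After a linear change, $h(0)$ is Euclidean and $\theta(0)=0$. Let $L$ be obtained from $-P$ by replacing $\partial_t$ with $-i\partial_y$. Its principal part at the origin is the Laplacian in $z=(y,x)\in\R^{n+1}$.

Write $z=e^s\omega$ with $|\omega|=1$, and put
$$
\phi=-s+e^{s/2},\qquad \xi=e^{\tau\phi}|z|^{\frac{n-1}2}w,\qquad L_\tau\xi=e^{\tau\phi}|z|^{\frac{n+3}2}Lw .
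$$
On the cylinder of the variables $(s,\omega)$ let $|\xi|_k=\sum_{j\le k}\tau^{k-j}|\nabla^j\xi|$. We claim that for large $\tau$, and $w\in H^2$ with compact support in a small punctured ball,
\begin{equation}\label{carl}
\tau^{-1}\int e^{s/2}|\xi|_2^2\,ds\,d\omega\le C\int|L_\tau\xi|^2\,ds\,d\omega .
\end{equation}
Indeed, $L_\tau\xi=(S+A+Q)\xi+O(e^s|\xi|_1)$, where
$$
S=\partial_s^2+\Delta_\omega-\tfrac{(n-1)^2}4+\tau^2\phi'^2,\qquad A=-2\tau\phi'\partial_s-\tau\phi'',
$$
and $Q$ is quadratic in $(\tau,\nabla)$, with coefficients that are $O(e^s)$ together with their first derivatives. Let $\bar Q$ have the conjugate symbol. Integration by parts, in which the coefficients of $Q$ are differentiated at most once, gives
$$
\|(S+A+Q)\xi\|^2-\|(S-A+\bar Q)\xi\|^2=2([S,A]\xi,\xi)+O\Big(\int e^s|\xi|_2|\xi|_1\Big).
$$
Here
$$
([S,A]\xi,\xi)=\int4\tau\phi''|\xi_s|^2+(4\tau^3\phi'^2\phi''-\tau\phi'''')|\xi|^2\ge c\tau^3\int e^{s/2}|\xi|^2 .
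$$
By ellipticity $\int e^{s/2}|\xi|_2^2\le C\int e^{s/2}(|L_\tau\xi|^2+\tau^4|\xi|^2)$. Since $|\xi|_1\le\tau^{-1}|\xi|_2$, we obtain (\ref{carl}) with the additional term $C\tau^{-1}\int e^s|\xi|_2^2$ on the right. This term is absorbed when the ball is small.

Let $\chi$ be a test function supported in a fixed compact part of $I$. Let $\chi_N$ be obtained by convolving $\chi$ $N$ times with an even mollifier of width $\e/N$, with $\e$ small and fixed. Then $\chi_N\to\chi$, and $\|\chi_N^{(j)}\|_{L^1}\le(CN)^j\|\chi\|_{L^1}$ for $j\le N$. Normalize $\|\chi\|_{L^1}=1$ and put
$$
w_N(y,x)=\sum_{j=0}^N\frac{(iy)^j}{j!}\int\chi_N(t)\,\partial_t^jv(t,x)\,dt .
$$
This function vanishes to infinite order at $z=0$, and its $C^{1,1}$ norm is at most $C^N$. In $Lw_N$ all powers of $y$ below $N-1$ cancel, so $|Lw_N|\le C^N|z|^{N-1}$. Apply (\ref{carl}) with $\tau=N$ to $w_N$ times a fixed cutoff equal to $1$ near $0$. This is allowed because $w_N$ is flat at $0$. We get $\|w_N\|_{H^1(|z|<\rho)}\le C^N\rho^{N-1}$, which tends to zero for a small $\rho$ independent of $\chi$. Taking the trace on $y=0$ we find $\int\chi(t)v(t,x)\,dt=0$ for $|x|<\rho/2$. \qed

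\section{The inverse problem with data at one point.}

Let $H$ be the space of real finite energy solutions of $Pv=0$ vanishing on $\R\times\partial\Omega$. Let $\tau(x)$ be Lipschitz, and let $\psi,\psi'$ be the restrictions of smooth $v,v'\in H$ to the surface $t=\tau(x)$. Put $V=d\tau-\theta$ and regard it as a vector field by means of $h$. The energy and the symplectic form are
\begin{equation}\label{energy}
\begin{aligned}
\|v\|^2&=\int\big((1-|V|^2)v_t^2+|d\psi|^2+q\psi^2\big)\,dV_h,\\
\sigma(v,v')&=\int\big((1-|V|^2)(\psi v'_t-\psi'v_t)+\psi V\psi'-\psi'V\psi\big)\,dV_h .
\end{aligned}
\end{equation}
By the divergence theorem they do not depend on $\tau$, and $\langle v,v'\rangle=\sigma(\partial_tv,v')$. We use $\int(|d\psi|^2+q\psi^2)\,dV_h=\int m^2|d(\psi/m)|^2\,dV_h$ as the squared norm of $H^1_0(\Omega)$.

A {\it multipole} at $p$ in the interval $I$ is a finite sum
$$
F(v)=\sum_\beta\int\chi_\beta(t)\,\partial_x^\beta({\cal N}v)(t,p)\,dt,\qquad\chi_\beta\in C_0^\infty(I).
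$$
Here ${\cal N}v=v$ if $p\in\Omega$. If $p\in\partial\Omega$, then ${\cal N}v$ is the flux and the derivatives are tangential. If all these multipoles vanish on a smooth $v\in H$, then $v$ vanishes to infinite order on $I\times\{p\}$.

For a multipole or a test function $F$, all the functionals $v\mapsto F(\partial_t^jv)$ are bounded on $H$. Hence there is a smooth $EF\in H$ with
\begin{equation}\label{EF}
\sigma(EF,v)=F(v),\qquad\langle EF,v\rangle=-F(\partial_tv).
\end{equation}
The kernel $E(X,X')$ is the difference of the advanced and retarded Green functions. Let $k^+(t-t',x,y)$ be the kernel of $\Lambda$ and put
$$
k(t,x,y)=k^+(t,x,y)-k^+(-t,y,x).
$$
By (\ref{green}), $k$ is, up to a sign, the flux of $E$ in both variables. So $k$ is smooth in $(x,y)$ with values in distributions of $t$. Its Taylor series at $(p,p)$ determines $F(EF')$ for the multipoles at $p\in\partial\Omega$.

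\begin{pro}\label{jets}
Assume (\ref{data}) and let $p\in K$. Then $k$ and $\tilde k$ have the same Taylor series at $(p,p)$ for $|t|<T_0$. Moreover $m(p)=\tilde m(p)$, and $h=\tilde h$ on $T_p\Sigma$.
\end{pro}

{\bf Proof:} Take boundary normal coordinates at $p$ with the same tangential part for both metrics, and remove $\theta_n,\tilde\theta_n$ near $p$ as before. Let $k^+_\e=\e^{n+1}k^+(\e t,\e x,\e y)$, and define $k_\e$ likewise. These kernels belong to the coefficients $h(\e x),\theta(\e x),m(\e x)$, which are smooth in $\e\ge0$. By finite speed and the energy estimate, $k_\e^+$ is a smooth function of $\e\ge0$ with values in distributions. By elliptic regularity in $x$ and $y$, $k_\e$ is smooth in $(\e,x,y)$ with values in distributions of $t$. The same is true of $k^+_\e$ for $x\ne y$, because $k_\e^+$ is supported in $t\ge c|x-y|$ and equals $k_\e$ for $t>0$.

The first statement is obvious if $p\in\Gamma_1\cap\Gamma_2$, so let $n\ge3$. By (\ref{data}), $k-\tilde k$ vanishes to infinite order in $(x,y)$ on $(0,T_0)\times\overline\Gamma_2\times\overline\Gamma_1$. Since $k(-t,y,x)=-k(t,x,y)$, its Taylor coefficients at $(p,p)$ are, for $|t|<T_0$, finite sums $\sum c_l\delta^{(l)}(t)$. The scaling multiplies each term by a different power of $\e$. It is therefore enough to prove that $k_\e-\tilde k_\e=O(\e^\infty)$.

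Let $\sum\e^j\Delta_j$ be the Taylor series of $k^+_\e-\tilde k^+_\e$. Each $\Delta_j$ is homogeneous in $(t,x,y)$, hence tempered in $t$ for $x\neq y$, together with its derivatives in $x,y$. We claim that its Laplace transform at any $s>0$ is real analytic for $x\neq y$. Put
$$
\varrho=\Big(s^2+\sum_{i,l<n}h^{il}(p)\,(\xi_i-\sqrt{-1}\,s\theta_i(p))(\xi_l-\sqrt{-1}\,s\theta_l(p))\Big)^{1/2}.
$$
The radicand has positive real part. Expand in $\e$ the solution with boundary value $e^{st+i\xi\cdot x'}$. Solving for the terms one after another, we find that each is $e^{st+i\xi\cdot x'-\varrho x_n}$ times a polynomial in $x,s,\xi,\varrho,\varrho^{-1}$. So the Laplace transform of a Taylor coefficient of $k_\e^+$ is a finite sum of polynomials times derivatives of the kernels of the Fourier multipliers $\varrho^l$, $l\in{\bf Z}$. After the shift of contour by $is\theta(p)$ these kernels are exponentials times Bessel potentials. This proves the claim.

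Suppose that $\Delta_i=0$ for $x\ne y$ and all $i<j$. Choose $x_\nu\in\Gamma_2\setminus\{p\}$ tending to $p=0$, such that $x_\nu/\e_\nu\to x_*$, where $\e_\nu=|x_\nu|$. The kernel $\e_\nu^{-j}(k^+_{\e_\nu}-\tilde k^+_{\e_\nu})$ vanishes to infinite order at $(x_\nu/\e_\nu,0)$ for $t<T_0/\e_\nu$. Off the diagonal it converges to $\Delta_j$ with all derivatives in $x,y$. Hence the Laplace transform of $\Delta_j$ vanishes to infinite order at $(x_*,0)$. As $n\ge3$, the set $\{x\ne y\}$ is connected, so $\Delta_j=0$ on it. By induction all Taylor coefficients of $k_\e-\tilde k_\e$ in $\e$ vanish for $x\ne y$. Being smooth in $(x,y)$, they vanish identically.

Finally, in all cases $k_0$ and $\tilde k_0$ have the same Taylor series at $x=y=0$. The Fourier transform of $k_0$ in $(t,x-y)$ is a universal constant times
$$
m^2\sqrt{\det h}\ \,{\rm sgn}\,\lambda\ \big(\lambda^2-|\xi+\lambda\theta|_h^2\big)_+^{1/2},
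$$
with $m,h,\theta$ restricted to the boundary and taken at $p$. It has compact support in $\xi$, so its moments determine it. They therefore determine $h$ on $T_p\Sigma$ and $m(p)$. \qed

{\bf Remark 3.1} This is the only place where $n=2$ is special. If $\theta=\tilde\theta=0$, then $k^+$ is symmetric in $x,y$, and (\ref{data}) gives $k=\tilde k$ on $(-T_0,T_0)\times\Gamma_2\times\Gamma_1$ directly. If $T_0=\infty$, the Fourier transform of $\sum c_l\delta^{(l)}$ is a polynomial supported on the discrete spectra of the two problems, so it is zero. This justifies Remark 1.2.

\medskip
We now treat two situations together.

(A) $p\in K$. We use the coordinates above, chosen so that $h(p)=\tilde h(p)$ is Euclidean. Let ${\cal C}$ be a small open cap of unit vectors around the inner normal.

(B) $p\in\Omega$, and a local diffeomorphism $\Phi_0$ of the form (\ref{gauge}) into $\R\times\tilde\Omega$ is given near $\R\times\{p\}$, with $\Phi_0^*\tilde P=P$. After a shift of time $a(p)=0$. We use $\Phi_0$ to identify $p$ with its image, and likewise the multipoles and the directions at these points. Let ${\cal C}$ be the whole unit sphere.

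For small $\rho$ the geodesics of $\ell$ leaving $p$ in the directions $\omega\in{\cal C}$ cover a set $B=\{0<r<\rho,\ \omega\in{\cal C}\}$ on which $(r,\omega)$ are smooth coordinates. Indeed, for $x\in B$ the short geodesics from $p$ to $x$ and back, computed in an extension of the metric, stay in $\oO$. We decrease $\rho_0$ so that this holds for both metrics when $\rho\le\rho_0$. In case (B), $\rho_0$ is uniform when $p$ and its image stay in compact subsets of $\Omega$ and $\tilde\Omega$. Let $\Phi$ be the map (\ref{gauge}) on $\R\times B$ that preserves $t-d(p,x)$, $r$ and $\omega$. In case (B) it agrees with $\Phi_0$ near $\R\times\{p\}$.

\begin{pro}\label{local}
Suppose that $F(EF')=F(\tilde EF')$ for all multipoles at $p$ in $I$, and let $\rho<\min(\rho_0,|I|)$. Then:

(i) $\Phi^*\tilde P=P$ in $\R\times B$;

(ii) if $w\in H$, $\tilde w\in\tilde H$ and $F(w)=F(\tilde w)$ for all multipoles in an interval $J\subset I$, then $w=\tilde w\circ\Phi$ in $D(J)\cap(\R\times B)$;

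(iii) $E(X,X')=\tilde E(\Phi X,\Phi X')$ for $X,X'\in D(I)\cap(\R\times B)$.
\end{pro}

{\bf Proof:} Let $H(J)$ be the closure of the set of all $EF$, where $F$ is a multipole at $p$ in $J$. By (\ref{EF}), $EF\mapsto\tilde EF$ extends to an isometry $U$ of $H(I)$ onto $\tilde H(I)$. It preserves $\sigma$, the subspaces $H(J)$ and the values of the multipoles in $I$. By (\ref{EF}) and Proposition \ref{strong}, applied after mollifying in $t$,
\begin{equation}\label{perp}
v\perp H(J)\quad\Longrightarrow\quad\partial_tv=0\ \mbox{ in }D(J)\cap\{r<\rho_0\}.
\end{equation}

We shall need the fact that the functions $EF$ have the same finite jets at a point $(\alpha,p)$, $\alpha\in I$, as all smooth elements of $H$. Indeed, suppose that a functional on these jets annihilates every $EF$. Mollifying it in $t$ we get a multipole $F_0$ with $\|EF_0\|^2=-F_0(\partial_tEF_0)=0$. So $F_0=0$ on $H$, and in the limit the functional annihilates all smooth solutions.

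{\it Step 1. Traces on a light cone.} Fix $\alpha$ and $b\le\rho$ with $[\alpha,\alpha+b]\subset I$. Let $Rv$ be the trace of $v$ on $t=\tau(x)=\alpha+d(p,x)$. Here $|V|=1$ almost everywhere. By (\ref{energy}), $R:H\to H_0^1(\Omega)$ is an isometry, and it takes $\sigma$ to
$$
{\cal B}(\psi,\psi')=\int(\psi V\psi'-\psi'V\psi)\,dV_h .
$$
It is onto (cf. [H2]). To see this, mollify $(1-1/j)\tau$ to get smooth $\tau_j\to\tau$ with $|d\tau_j-\theta|<1$. Given $\psi$, let $v_j=\psi$, $\partial_tv_j=0$ on $t=\tau_j$. The $v_j$ are bounded in $H$, so $Rv_j\to\psi$ in $L^2$ and weakly in $H_0^1$. The range of $R$ is weakly closed, so it contains $\psi$.

For $0<s\le b$ put $J_s=(\alpha,\alpha+s)$ and ${\cal X}_s=\{\psi\in H_0^1:\ \psi=0\mbox{ for }r\ge s\}$. We claim that
\begin{equation}\label{nest}
RH(J_s)={\cal X}_s,
\end{equation}
\begin{equation}\label{nest2}
Rv=0\mbox{ for }r<s\quad\Longleftrightarrow\quad F(v)=0\mbox{ for all multipoles in }J_s .
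\end{equation}
The inclusion $\subset$ in (\ref{nest}) is the finite speed of propagation. If $v\perp H(J_s)$, then $v(t,x)=Rv(x)$ in $D(J_s)$ by (\ref{perp}), so $(-\Delta_h+q)Rv=0$ in $\Omega\cap\{r<s\}$. By (\ref{dil}) the test functions in this set are dense in ${\cal X}_s$. Thus $Rv\perp{\cal X}_s$, which proves (\ref{nest}). In (\ref{nest2}), $\Rightarrow$ follows from $F(v)={\cal B}(REF,Rv)$, and $\Leftarrow$ from Proposition \ref{strong}.

Consequently $A=\tilde RUR^{-1}$ is an isometry of ${\cal X}_b$ onto $\tilde{\cal X}_b$. It preserves ${\cal B}$ and the property of being supported in a shell $s_1\le r\le s_2$. (We write $r$ also for $\tilde r$.)

{\it Step 2. $A$ commutes with smooth functions $\chi(r)$.} Let $\eta_i(r)$ be the piecewise linear partition of unity with nodes $i\delta$, and let $\chi^\delta=\sum\chi(i\delta)\eta_i$. Then $\chi^\delta\psi\to\chi\psi$ in $H^1_0$, and
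$$
A(\chi^\delta\psi)-\chi A\psi=\sum_i(\chi(i\delta)-\chi)\,A(\eta_i\psi).
$$
The terms are supported in shells that overlap at most twice and whose measures tend to zero uniformly. By the H\"older and Sobolev inequalities the squared $L^2$ norm of the sum is at most $o(1)\,\delta^2\sum\|\eta_i\psi\|_{H^1}^2=o(1)$. So $A\chi=\chi A$.

We draw two conclusions. First, $A$ preserves the form
$$
(\psi,\psi')_*=\tfrac12\big({\cal B}(\psi,r\psi')-{\cal B}(r\psi,\psi')\big)=\int(Vr)\,\psi\psi'\,dV_h .
$$
Here $0\le Vr\le2$, since $dr$ is the sum of $V$ and the unit covector $d_xd(x,p)+\theta$. Second, if $w\in H$ and $\tilde w\in\tilde H$ agree on the multipoles in $J_s$, $s<b$, then
\begin{equation}\label{loc}
A(\chi Rw)=\chi\tilde R\tilde w\qquad\mbox{whenever }\chi=0\mbox{ for }r\ge s .
\end{equation}
Indeed, choose $v\in H(J_b)$ with $Rv=Rw$ for $r<s$. By (\ref{nest2}), used for both metrics, $\tilde RUv=\tilde R\tilde w$ for $r<s$.

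{\it Step 3. Computation of $A$ in $B$.} In $B$ we have $V=(Vr)\partial_r$. Define $j>0$ by $(Vr)\,dV_h=j^2\,dr\,d\omega$. Fix $Y\in C_0^\infty({\cal C})$ of unit $L^2$ norm, and for $\chi\in C_0^\infty(0,b)$ put $\psi_\chi=j^{-1}\chi(r)Y(\omega)$. Integration by parts in $r$ gives
\begin{equation}\label{der}
{\cal B}(\psi_\chi,\psi)=-2(\psi_{\chi'},\psi)_*\qquad\mbox{for all }\psi\in{\cal X}_b .
\end{equation}
By Step 2, $(A\psi_\chi,\tilde\psi_{\chi_1})_*=\int\beta\chi\chi_1\,dr$ for some distribution $\beta(r)$. Computing $\tilde{\cal B}(A\psi_\chi,\tilde\psi_{\chi_1})$ by (\ref{der}) for each of the two metrics, we get $\int\beta\,(\chi\chi_1)'\,dr=0$. So $\beta$ is a constant.

We find it by letting $r\to0$, where
$$
r\sim2|x|,\qquad\omega=x/|x|+o(1),\qquad j\sim\tilde j\sim(r/2)^{\frac{n-1}2}.
$$
Approximate $Y$ within $\e$ in $L^2$ of the sphere (the hemisphere in case (A)) by a finite sum of harmonic polynomials $Y_l$, homogeneous of degree $l$, and odd in $x_n$ in case (A). Some smooth element of $H$ has the leading Taylor term $Y_l(x)$ at $(\alpha,p)$. In case (A) it is obtained by solving the Cauchy problem on the boundary formally, summing the series by Borel's lemma, and using the result as initial data at $t=\alpha$. Hence some $EF_l$ has this leading term.

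The function $\tilde EF_l$ has the same leading term. This is clear in case (B). In case (A) its flux has the same Taylor series as that of $EF_l$. By Proposition \ref{jets}, its leading term then has the same Cauchy data on $x_n=0$ as $Y_l$, and both solve the equation with the coefficients of $\tilde P$ frozen at $p$.

Let $\chi_\delta(r)=\delta^{-1/2}\chi(r/\delta)$, where $\|\chi\|_{L^2}=1$, and
$$
\psi^\delta=\sum_l\chi_\delta(r)\,(r/2)^{-l-\frac{n-1}2}REF_l .
$$
Define $\tilde\psi^\delta$ in the same way. By (\ref{loc}), $A\psi^\delta=\tilde\psi^\delta$. As $\delta\to0$ we have $\|\psi^\delta-\psi_{\chi_\delta}\|_*\le C\e+o(1)$, and the same with tildes. Since $\e$ is arbitrary, $\beta=1$.

It follows that $\|A\psi_\chi-\tilde\psi_\chi\|_*=0$ for all $\chi$ and $Y$. Therefore $\tilde j\,A\psi=j\psi$ in $B\cap\{r<b\}$, as functions of $(r,\omega)$, for all $\psi\in{\cal X}_b$. Using (\ref{loc}) and varying $\alpha,b$, we obtain under the hypothesis of (ii)
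\begin{equation}\label{c0}
\tilde w\circ\Phi=c_0w\quad\mbox{in }D(J)\cap(\R\times B),\qquad c_0=j/\tilde j .
\end{equation}

{\it Step 4. Conclusion.} Let $X=(t,x)\in D(I)\cap(\R\times B)$. By (\ref{perp}), $H(I)$ contains $EF$ for all test functions $F$, and all multipoles $F$ at $x$, supported near $X$. So the 2-jets at $X$ of its smooth elements fill the hyperplane $Pv(X)=0$. By (\ref{c0}) with $\tilde w=Uw$, they are annihilated by $c_0^{-1}(\Phi^*\tilde P)c_0$. This operator is therefore a multiple of $P$, and $\Phi$ is conformal for the metrics $(dt-\theta)^2-h$ and $(dt-\tilde\theta)^2-\tilde h$. It preserves the unit vector $\partial_t$, so it is an isometry. Comparing the first order terms we get $dc_0=0$, and $c_0\to1$ as $r\to0$. This proves (i) and (ii).

For a test function $F$ in $D(I)\cap(\R\times B)$ and $v\in H(I)$ we now have $\tilde\sigma(\tilde E\Phi_*F,Uv)=F(v)=\tilde\sigma(UEF,Uv)$. By (\ref{EF}), $\tilde\sigma$ is nondegenerate on $\tilde H(I)$, which contains $\tilde E\Phi_*F$. Hence $UEF=\tilde E\Phi_*F$, and (iii) follows because $U$ preserves $\sigma$. \qed

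\section{The proof of the main theorem.}

Having proved Proposition \ref{jets}, we may assume that $T_0$ is finite. We say that $x\in\Omega$ has {\it margin} $\eta>0$ if there are a neighbourhood $B$ of $x$ and an embedding $\Phi:\R\times B\to\R\times\tilde\Omega$ of the form (\ref{gauge}), with $\Phi^*\tilde P=P$, such that in $\R\times B$:

\smallskip
(a) $v^f=\tilde v^f\circ\Phi$ for $t<d(\Gamma_1,x)+\eta$ and all $f\in C_0^\infty((0,\infty)\times\Gamma_1)$;

(b) $w^f=\tilde w^f\circ\Phi$ for $t>-d(x,\Gamma_2)-\eta$ and all $f\in C_0^\infty((-\infty,0)\times\Gamma_2)$;

(c) $E(X,X')=\tilde E(\Phi X,\Phi X')$ for $|t-t'|<\eta$.

\smallskip\noindent
Let $\mu(x)$ be the supremum of the margins $\eta\le T_0$, and $\mu(x)=0$ if there are none. The set $W_0=\{x\in\Omega:\mu(x)>0\}$ is open.

By Proposition \ref{sep} and finite speed, $d(\Gamma_1,x)$ is the infimum of the times $t$ at which some $v^f(t,x)$ in (a) is not zero. Hence (a) implies
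\begin{equation}\label{arr}
\tilde d(\Gamma_1,\varphi(x))=d(\Gamma_1,x)+a(x).
\end{equation}
Apply Proposition \ref{sep} in $\tilde\Omega$, just after this time. It shows that (a) determines $\varphi(x)$ and $a(x)$. So the local maps form a single map $\Phi$ on $\R\times W_0$. The same proposition in $\Omega$ shows that $\Phi$ is injective.

\begin{pro}\label{lip}
$|\mu(x)-\mu(y)|\le2d_h(x,y)$ for all $x,y\in\Omega$.
\end{pro}

{\bf Proof:} Let $\gamma$ be a path in $\Omega$ from $y$ to $x$, of $h$-length $s<\mu(y)/2$. We have to show that $\mu(x)\ge\mu(y)-2s$. Suppose first that $\gamma\subset W_0$. The differences of the two sides of (a), (b), (c) solve the homogeneous equation in $\R\times W_0$, in each variable in the case of (c). The inequality then follows from (\ref{uc}), the triangle inequality for $d$, and $\ell(\gamma)+\ell(\gamma^{-1})=2s$.

Otherwise let $x_1$ be the first point of $\gamma$ outside $W_0$. The preceding points $z$ have a common margin $2\eta>0$. We claim that $\varphi(z)$ stays in a compact subset of $\tilde\Omega$. If $\varphi(z)\to\tilde z\in\partial\tilde\Omega$ along a sequence $z\to x_1$, then (a) and (\ref{arr}) give $v^f(d(\Gamma_1,x_1)+\eta,x_1)=0$ for all $f$ supported in $(0,\infty)\times(\Gamma_1\setminus\{\tilde z\})$. This contradicts Proposition \ref{sep}.

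By (c) we can now apply Proposition \ref{local}, case (B), at $p=z$, with $\rho$ independent of $z$. For $z$ close to $x_1$ it extends $\Phi$ from a neighbourhood of $z$ to a ball containing $x_1$. By (\ref{uc}) in this ball $\mu(x_1)>0$, which is a contradiction. \qed

Extend $\mu$ to $\oO$ by continuity, and let $W=\{x\in\oO:\mu(x)>0\}$.

\begin{pro}\label{start}
$\mu=T_0$ on $K$.
\end{pro}

{\bf Proof:} Let $p\in K$. By Proposition \ref{jets} we can apply Proposition \ref{local}, case (A), with $I=(0,T_0)$. It gives $\Phi$ on $\R\times B$, and (c) at $x\in B$ for $\eta<T_0-r(x)$.

Let $f$ be as in (a) and vanish near $\R\times\{p\}$. Near any point of this line $v^f$ and $\tilde v^f$ coincide with elements of $H$ and $\tilde H$, obtained by cutting off their Cauchy data. Since $p\in\overline\Gamma_2$, their fluxes have the same Taylor series at $p$ for $t<T_0$. By part (ii), $v^f=\tilde v^f\circ\Phi$ in $\R\times B$ near $(-\infty,T_0)\times\{p\}$. By (\ref{uc}) along the curves $\omega={\rm const}$, this holds for $t<T_0-Cr(x)$, with $C$ independent of $f$. The restriction on $f$ is removed by (\ref{green}).

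The transpose of (\ref{data}) says that advanced solutions with data on $(0,T_0)\times\Gamma_2$ have equal fluxes on $(0,T_0)\times\Gamma_1$. As $p\in\overline\Gamma_1$, the same argument gives (b). Thus $\mu\ge T_0-Cr$ in $B$. \qed

\begin{pro}\label{bdry}
$\Phi$ extends to $\R\times W$ as a local diffeomorphism of manifolds with boundary. On $W\cap(\Gamma_1\cup\Gamma_2)$ we have $\varphi(x)=x$, $a=0$ and $m=\tilde m$.
\end{pro}

{\bf Proof:} In $W_0$ we have $\varphi^*\tilde h=h$ and $da=\varphi^*\tilde\theta-\theta$. So $\varphi$ and $a$ extend continuously to any $z\in W\cap\partial\Omega$, and (a), (b), (\ref{arr}) hold on $\R\times\{z\}$ with $0<\eta<\mu(z)$. If $\varphi(z)$ were in $\tilde\Omega$, then (a), for $f$ vanishing near $\R\times\{z\}$, would contradict Proposition \ref{sep}. So $\varphi$ maps boundary points to boundary points.

Near $z$, $\varphi$ is expressed by the exponential maps through its restriction to an interior surface parallel to $\partial\Omega$. Hence it is smooth and isometric up to the boundary, and $a$ is smooth too. For $z\in\Gamma_1$, (a) reads
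$$
m(z)f(t,z)=\tilde m(\varphi(z))\,f(t+a(z),\varphi(z)),\qquad t<\eta .
$$
Since $f$ is arbitrary, $\varphi(z)=z$, $a(z)=0$ and $m(z)=\tilde m(z)$. On $\Gamma_2$ use (b). \qed

The margin lost along a path can be regained from the data once a faster route through $W$ is available. Let $d_W$ be the least travel time along paths in $W$.

\begin{pro}\label{regain}
$\mu(x)\ge T_0-d_W(\Gamma_1,x)-d_W(x,\Gamma_2)$ for all $x\in W$.
\end{pro}

{\bf Proof:} By continuity let $x\in W_0$. Put $\alpha=d_W(\Gamma_1,x)$ and $\beta=T_0-d_W(x,\Gamma_2)$, and assume that $\alpha<\beta$. Let $z\in W\cap\Gamma_2$, and let $f$ be as in (a) and vanish near $\R\times\{z\}$. By (\ref{data}) and Proposition \ref{bdry}, $v^f-\tilde v^f\circ\Phi$ has zero Cauchy data near $z$ for $t<T_0$. By (\ref{uc}) and (\ref{green}),
\begin{equation}\label{beta}
v^f=\tilde v^f\circ\Phi\quad\mbox{near }(-\infty,\beta)\times\{x\}
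\end{equation}
for all $f$, in a neighbourhood independent of $f$. This gives (a) for $\eta<\beta-\alpha$, and (b) is symmetric.

Let $F$ be a test function in the neighbourhood (\ref{beta}). Let $w,\tilde w$ be the advanced solutions of $Pw=F$, $\tilde P\tilde w=\Phi_*F$ with zero boundary values. By (\ref{green}) and (\ref{beta}) their fluxes agree on $(0,\infty)\times\Gamma_1$. As $\Phi$ is injective, $w-\tilde w\circ\Phi$ solves the homogeneous equation in $\R\times W_0$. By (\ref{uc}) it vanishes near $(\alpha,\infty)\times\{x\}$. So the Green functions agree when both arguments are near $(\alpha,\beta)\times\{x\}$. This gives (c) for $\eta<\beta-\alpha$. \qed

{\bf Proof of Theorem \ref{main}:} The set $Z=\oO\setminus W$ is closed, and it is disjoint from $K$ by Proposition \ref{start}. Suppose that it is not empty. Let $\gamma$ go from $\Gamma_1$ to $\Gamma_2$ in $W$, through a point $x$ with $d_h(x,Z)<\delta$. By Propositions \ref{regain} and \ref{lip},
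$$
\ell(\gamma)\ge T_0-\mu(x)\ge T_0-2\delta .
$$
Hence $e(Z)\ge T_0>T_*$, contrary to (\ref{echo}).

So $W=\oO$. The local diffeomorphism $\varphi$ is injective in $\Omega$, hence in $\oO$. Its image is open and closed in $\overline{\tilde\Omega}$, so it is a diffeomorphism. We have $\Phi^*\tilde g=c^{4/(n-1)}g$ with $c=(\tilde m\circ\varphi)/m$. Since $\tilde P\tilde m=0$, $c$ solves (\ref{eq}), that is, ${\rm div}_h(m^2\nabla c)=0$. By Proposition \ref{bdry}, $c=1$ on $\Gamma_1\cup\Gamma_2$.

If $\Gamma_1\cup\Gamma_2$ is dense, $c\equiv1$ by the maximum principle. If $m=\tilde m=1$, this is obvious. Finally, by (a), $u^f=c\,\tilde u^f\circ\Phi$ near $\Gamma_1$ for small $t$. Comparing the fluxes and using (\ref{data}), we see that the normal derivative of $c$ vanishes on $\Gamma_1\cap\Gamma_2$. If this set is not empty, $c\equiv1$ by elliptic unique continuation. \qed

{\bf Remark 4.1} For an arbitrary $T_0>0$ the proof determines the metric, up to the same gauge, outside a closed set $Z$ with $e(Z)\ge T_0$. It applies without change to compact connected manifolds with boundary.

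\section{Nonuniqueness for $T_0>T_++T_-$.}

In the following example a layer is crossed quickly in the direction of the flow, but its echo returns late. Until then only its transmission coefficient is measured.

\medskip
{\bf Proof of Theorem \ref{counter}:} Let $\e>0$ be small. Let $N$ be a round sphere or a Euclidean ball of dimension $n-1$ and radius $\e$, with metric $dy^2$. For $x\in\R/{\bf Z}$, $y\in N$, put
$$
g=(dt+\kappa\,dx)^2-dx^2-b(x)^2dy^2 .
$$
A unit step in $x$ takes the time $1-\kappa$ to the right and $1+\kappa$ to the left. Let $b-1$ be the sum of three translates of one nonnegative bump function, separated by gaps of lengths $l_1\ne l_2$. The bumps and the gaps fill the interval $S=[\frac12-\e,\frac12+\e]$. The bump is chosen not symmetric, and real analytic inside the interval that supports it. Define $\tilde g$ by interchanging the two gaps.

The optical metrics are not isometric. Indeed, the closure of the set where the scalar curvature differs from that of the cylinder $b=1$ consists of the three layers carrying the bumps. An isometry preserves these layers, the distance to their faces and the volumes of the cross sections. Hence $\tilde b(\pm x+{\rm const})=b(x)$. The minus sign is excluded by the asymmetry of the bump, and the plus sign by $l_1\ne l_2$.

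Let $I=(-2\e,2\e)$. We claim that the retarded Green functions of $g$ and $\tilde g$, with the Dirichlet condition on $\partial N$, agree for
\begin{equation}\label{range}
x,x'\in I,\qquad t-t'<1-6\e .
\end{equation}
Lift $x$ to $\R$ and put $\tau=t+\kappa x$. The Green function is a locally finite sum over the lifts of $x$. For the component of $b^{(n-1)/2}u$ along an eigenfunction of $N$ with eigenvalue $\lambda^2$, the operator becomes
$$
\partial_\tau^2-\partial_x^2+\lambda^2+q_\lambda(x),\qquad q_\lambda=\lambda^2(b^{-2}-1)+b^{-\frac{n-1}2}\big(b^{\frac{n-1}2}\big)'' .
$$
Expand its Green function in the Neumann series in $q_\lambda$, which converges on bounded sets. The term of order zero is the same for both metrics. The term of order $j\ge1$ is an integral over the chains $x',x_1,\dots,x_j,x$ with $x_i\in S+{\bf Z}$. The Laplace transform in $\tau-\tau'$ of the integrand is
$$
(-1)^j(2\zeta)^{-j-1}e^{-\zeta l}\prod_iq_\lambda(x_i),\qquad\zeta=\sqrt{s^2+\lambda^2},
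$$
where $l$ is the length of the chain. So a chain contributes only when $t-t'$ is at least its travel time $l-\kappa(x-x')$.

Call a chain direct if every step that is not contained in one copy of $S$ goes to the right. All such steps, in particular the first and the last, have length at least $\frac12-3\e$. Therefore a chain that is not direct has travel time at least
$$
(1+\kappa)(\tfrac12-3\e)+(1-\kappa)(\tfrac12-3\e)=1-6\e,
$$
and does not contribute in the range (\ref{range}). Direct chains exist only if $x$ lies to the right of $x'$, with $\nu\ge1$ copies of $S$ between them. Together with the term of order zero they sum, for large $s$, to $(2\zeta)^{-1}e^{-\zeta(x-x')}{\cal T}^\nu$, where ${\cal T}$ is the transmission coefficient of one copy.

Up to a factor depending only on $\zeta$ and $|S|$, $1/{\cal T}$ is a diagonal entry of the transfer matrix across $S$ in the basis of the free exponential solutions. The transfer matrices of the two metrics are $YX_2YX_1Y$ and $YX_1YX_2Y$. Here $Y$ belongs to the bump, and the diagonal matrices $X_1,X_2$ belong to the gaps. For a $2\times2$ matrix the product $Y_{ki}Y_{ij}Y_{jk}$ is symmetric in $i,j$. So the diagonal entries agree; this is a case of the classical invariance of traces of words in two such matrices under reversal. The claim is proved.

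If $N$ is a ball, let $\Omega$ be the solid torus, and let $\Gamma_0$ be a small connected piece of $I\times\partial N$ that meets $\{x=0\}$. Extend $f$ to a function $f_1$ supported in $\{t>0,\ x\in I\}$. Then $u^f-f_1$ and $\tilde u^f-f_1$ have zero boundary values and the same source, supported in this set. Hence $u^f=\tilde u^f$ for $x\in I$, $t<1-6\e$.

If $N$ is a sphere, let $\Omega$ be the shell $\e<x<1-\e$ and $\Gamma_0=\partial\Omega$. Extend $u^f$ smoothly to all $x\in\R/{\bf Z}$, keeping it zero for $t\le0$. Then $F=Pu^f$ is supported in $|x|\le\e$. The retarded solution of $\tilde P\tilde u=F$ equals $u^f$ for $x\in I$, $t<1-6\e$. So for these times it coincides with $\tilde u^f$ in $\Omega$, and it has the same flux as $u^f$.

In both cases the DN operators agree on $(0,1-6\e)\times\Gamma_0$. This holds also in the normalization of [E], since $g=\tilde g$ near $\Gamma_0$. Finally, for $0\le x\le1$,
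$$
d(\Gamma_0,(x,y))\le\min\big((1-\kappa)x,\ (1+\kappa)(1-x)\big)+2\e\le\tfrac12(1-\kappa^2)+2\e,
$$
and the same final bound holds for the way back. Thus $T_++T_-\le1-\kappa^2+4\e$. Proposition \ref{bounds} gives $T_*\le1+4\e$. It remains to take $6\e<\delta$. \qed

\end{document}
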